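\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Scal}{\mathcal S}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\weakly}{\rightharpoonup}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}

\title{A quartic bending theory for peridynamic sheets and plates}
\author{Claude}
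\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive by $\Gamma$-convergence the bending theory of a nonlinear peridynamic plate whose horizon $\delta$ is much larger than its thickness $\e$. If $\e/\delta^2\to\lambda\in[0,\infty)$, then the bond energy divided by $\delta^4$ converges to $\int\gamma|\II|^4+\alpha\lambda^2|\II|^2$ on isometric immersions of class $W^{2,4}$. Here $\II$ is the second fundamental form, and $\alpha,\gamma>0$ are explicit. In particular, a bond-based sheet of zero thickness resists bending, with an energy that is quartic in the curvature. The result holds on all Lipschitz domains, for general bond potentials, and for all admissible kernels whose spring constant does not increase with the bond length. No orientation constraint is imposed. The main step is a Fourier positivity property of the residual bond stress, which shows that wrinkling at the scale of the horizon cannot lower the energy. For the state-based linear peridynamic solid we obtain the same quartic modulus.

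\medskip
\noindent\textsc{MSC (2020):} 49J45 (primary), 74A70, 74K20, 74K15, 53A05

\medskip
\noindent\textsc{Keywords:} peridynamics, dimension reduction, plate theory, isometric immersions, $\Gamma$-convergence
\end{abstract}

\maketitle

\section{Introduction}

In peridynamics \cite{Sil00}, a solid is held together by bonds. Any two material points exchange a force if their distance is less than a given length $\delta$, the horizon. In \emph{bond-based} models the force in a bond depends only on the elongation of that bond, while in \emph{state-based} models \cite{SEWXA07} it also depends on the neighboring bonds. This paper determines how a thin body of this kind resists bending when it is much thinner than its horizon.

\subsection*{Peridynamic sheets}
Two-dimensional bond-based sheets in $\R^3$ were introduced by Silling and Bobaru \cite{SiB05} as a model for membranes. Linearized at the flat state, such a sheet offers no resistance to transverse displacements. Peridynamic plate models therefore draw their bending stiffness from the thickness or from interactions between pairs of bonds \cite{TaS15,OGF14}.

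A sheet with positive horizon nevertheless cannot be bent for free. The chord of an arc of length $L$ and curvature $\kappa$ is shorter than the arc by about $\kappa^2L^3/24$. Bending thus produces bond strains of order $\delta^2\kappa^2$ and an energy of order $\delta^4\kappa^4$. In a plate of thickness $\e$ this competes with the classical bending energy $\e^2\kappa^2$. If lengths are measured in units of the width of the plate, the nonlocal effect is of leading order when $\e\lesssim\delta^2$.

\subsection*{Local and nonlocal dimension reduction}
In classical nonlinear elasticity, membrane theory was derived by $\Gamma$-convergence in \cite{LeR95}. Kirchhoff's bending theory and the plate theories of lower energy followed in \cite{FJM02,FJM06}, on the basis of the geometric rigidity estimate. Schmidt \cite{Sch06} obtained Kirchhoff's theory from atomistic models.

The nonlocal theory is more recent. Engl, Molchanova and Sch\"onberger \cite{EMS26} derived membrane models for energies that depend on a nonlocal gradient. They assume that the out-of-plane horizon is at most of the order of the thickness, and they name bond-based models as a next step. Ansini and Tribuzio \cite{AnT26} proved integral representation and homogenization results for convolution-type energies on thin films, for all ratios of horizon to thickness. Gagliardo seminorms on thin domains are studied in \cite{BPS26}. These works concern first-order limits, which do not see curvature. Rigidity estimates for bond energies were recently proved by Scott \cite{Sco26} and by Harutyunyan and Mikayelyan \cite{HaM26}. They apply to maps between spaces of equal dimension, and they bound the distance from a rigid motion linearly by the strain. No linear bound of this kind holds for a sheet in $\R^3$, since a deflection of size $t$ produces strains of size $t^2$.

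\subsection*{Contributions}
Let $\omega\subset\R^2$ be a bounded Lipschitz domain, $I=(-\frac12,\frac12)$ and $\Omega=\omega\times I$. After the thickness is rescaled to one, the bond between $X=(x,z)$ and $X'=(x',z')$ has reference length and strain
\[
\ell=\big(|x'-x|^2+\e^2(z'-z)^2\big)^{1/2},\qquad s=\frac{|u(X')-u(X)|}{\ell}-1,
\]
and the energy of a deformation $u\colon\Omega\to\R^3$ is
\begin{equation}\label{energy}
\Ecal_\delta(u)=\frac1{\delta^2}\int_\Omega\int_\Omega\rho\Big(\frac\ell\delta\Big)\,\Phi(s)\,dX\,dX'.
\end{equation}
The kernel $\rho$ vanishes on $[1,\infty)$, and $\Phi(s)\sim s^2$ near $0$. For $\e>0$ this is the three-dimensional bond-based energy of the plate $\omega\times\e I$ divided by $\e^2\delta^2$. For $\e=0$ and $u$ independent of $z$ it is the energy of a two-dimensional sheet.

The main result, Theorem~\ref{th:main}, states the following. Suppose that the spring constant $\rho(r)/r^2$ is nonincreasing and that $\e/\delta^2\to\lambda\in[0,\infty)$. Then $\delta^{-4}\Ecal_\delta$ $\Gamma$-converges to
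\begin{equation}\label{limit}
\Ical(u)=\begin{cases}\displaystyle\int_\omega\gamma\,|\II|^4+\alpha\lambda^2\,|\II|^2\,dx&\text{if }u(x,z)=y(x)\text{ with }y\in W^{2,4}_\iso(\omega),\\[1ex]\infty&\text{otherwise,}\end{cases}
\end{equation}
and sequences of bounded rescaled energy are compact up to translations. With $M_j=\int_0^1\rho(r)r^{j+1}\,dr$, the moduli are
\begin{equation}\label{moduli}
\gamma=\frac{\pi}{36864}\Big(35M_4-34\,\frac{M_2^2}{M_0}\Big),\qquad\alpha=\frac{\pi}{32}\,M_0 .
\end{equation}
To our knowledge, this is the first derivation of a quartic plate energy from pair interactions. For $\lambda=0$ the limit contains no quadratic term, and the bending moment grows like the cube of the curvature. Theorem~\ref{th:state} gives the corresponding result for the state-based linear peridynamic solid. The regime $\e\gg\delta^2$ and the nonlocal-gradient energies of \cite{EMS26} are not treated here.

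The proof has three parts. First, compactness comes from Euler's identity for quadrilaterals, which expresses the square of a second difference of $u$ through six bond lengths. This replaces geometric rigidity, and it needs no orientation constraint.

The second part, the lower bound, is the main difficulty. An in-plane strain cannot undo the shortening of all chords at once, so a bent sheet carries a residual bond stress, which is partly compressive. Wrinkles of wavelength $\delta$ and amplitude $\delta^2$ change the energy at the same order $\delta^4$ as the bending itself. One must therefore decide whether the sheet gains by buckling at the scale of the horizon. We show that it does not. The spatial mean of $|u(x+\xi)-u(x)|^2$ is a positive superposition of the functions $1-\cos k\cdot\xi$, as in the theory of screw functions of von Neumann and Schoenberg \cite{vNS41}. We prove that the residual stress has nonnegative pairing with each of these functions (Proposition~\ref{prop:positive}), using expansions in squares of Bessel functions in the spirit of Gasper \cite{Gas75}. The IMS formula for Schr\"odinger operators \cite{CFKS87} then localizes the resulting inequality.

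Third, the recovery sequence must produce a prescribed in-plane strain on a curved surface. Schmidt \cite{Sch07} solved this problem for a class of smooth isometries that is dense in $W^{2,2}$. We argue by duality instead (Proposition~\ref{prop:corrector}). This requires no density theorem and works on every Lipschitz domain.

Section~\ref{sec:chords} contains the tools on chord lengths and isometric immersions. Section~\ref{sec:plates} contains the $\Gamma$-convergence results.

\subsection{Notation}
We write $B_r(x)$ for open discs in $\R^2$, and $B_r=B_r(0)$. Matrices carry the Frobenius norm, and $\Delta_\xi g(x)=g(x+\xi)-g(x)$. The letter $K$ stands for an arbitrary compact subset of $\omega$, and $C$ for constants independent of $\delta$. A limit $\delta\to0$ is taken along an arbitrary sequence, and subsequences are not relabeled.

A map $y\colon\omega\to\R^3$ is isometric if $\nabla y^T\nabla y=\mathrm{Id}$ a.e. The set of isometric maps in $W^{2,p}(\omega;\R^3)$ is $W^{2,p}_\iso(\omega)$. For an isometric $y\in W^{2,2}_\loc$ we put $n=\partial_1y\times\partial_2y$ and $\II_{ij}=n\cdot\partial_{ij}y$. It is known \cite{Pak04,FJM06} that
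\[
\partial_{ij}y=\II_{ij}\,n,\qquad\nabla n=-\nabla y\,\II,\qquad\det\II=0\quad\text{a.e.}
\]
Hence $\II=\kappa\,e\otimes e$ at a.e.\ point, with a unit vector $e$ and $|\kappa|=|\II|=|\nabla^2y|$. Given $e$, we denote by $(r,\phi)$ the polar coordinates of $\xi\in\R^2$ with the angle measured from $e$.

\section{Chord lengths and curvature}\label{sec:chords}

We make the following assumptions on the kernel and the potential.
\begin{itemize}
\item[(H1)] $\rho(r)=r^2\mu(r)$, where $\mu\colon(0,\infty)\to[0,\infty)$ is nonincreasing, positive on $(0,1)$ and zero on $[1,\infty)$. Moreover $M_0<\infty$.
\item[(H2)] $\Phi\colon[-1,\infty)\to[0,\infty]$ is a Borel function with $\Phi(s)=s^2+o(s^2)$ as $s\to0$ and $\Phi(s)\ge c_0s^2$ for some $c_0>0$.
\end{itemize}
Since $\ell s$ is the elongation of a bond, $\mu$ is its spring constant up to normalization.

\begin{example}
The kernels $\rho(r)=r^\beta(1-r)^{\beta'}$ on $(0,1)$ satisfy (H1) for $-2<\beta\le2$ and $\beta'\ge0$. The choice $\rho(r)=r$, $\Phi(s)=s^2$ is the elastic part of the prototype material of \cite{SiA05}. For it, $\gamma=23\pi/921600$ and $\alpha=\pi/96$.
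\end{example}

For a map $g$ into $\R^3$, define its chord defect
\[
D_g(x,x')=|g(x')-g(x)|^2-|x'-x|^2 .
\]
Consider the parallelogram with consecutive vertices $x_1=x$, $x_2=x+\xi$, $x_3=x+\xi+\eta$, $x_4=x+\eta$. For a symmetric function $D$ of two points, let $\square D$ be the sum of its values on the four sides minus the sum of its values on the two diagonals. Expanding the squares gives Euler's identity
\begin{equation}\label{euler}
\square D_g=|\Delta_\xi\Delta_\eta g(x)|^2 .
\end{equation}

\begin{lemma}[Chords of isometric immersions]\label{lem:chords}
\textup{(i)} Let $p\in\{2,4\}$ and let $y\in W^{2,p}_\loc(\omega;\R^3)$ be isometric. Then, uniformly for $|\xi|\le1$,
\[
\delta^{-4}D_y(\cdot,\cdot+\delta\xi)\to-\tfrac1{12}(\II\xi\cdot\xi)^2\quad\text{in }L^{p/2}_\loc(\omega).
\]
\textup{(ii)} Let $y\in W^{2,4}_\iso(\omega)$ be extended to a compactly supported map in $W^{2,4}(\R^2;\R^3)$, and set $\theta_r(x)=\sup_{B_r(x)}|\nabla y-\nabla y(x)|$. Then
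\begin{equation}\label{morrey}
\theta_r(x)^4\le Cr^4\fint_{B_r(x)}|\nabla^2y|^4,\qquad\|\theta_r\|_{L^4}\le Cr,\qquad\|\theta_r\|_{L^\infty}\le Cr^{1/2}.
\end{equation}
There is $L\ge 2$ such that $|D_y(x,x')|\le Cr^2\theta_{Lr}(x)^2$ for all $x,x'\in\omega$ with $r=|x'-x|$ small enough.
\end{lemma}

\begin{proof}
Suppose that the segment $x_t=x+t(x'-x)$, $0\le t\le1$, lies in $\omega$. Since $|\nabla y\,(x'-x)|=|x'-x|$,
\begin{equation}\label{variance}
D_y(x,x')=-\frac12\int_0^1\!\!\int_0^1\big|\big(\nabla y(x_t)-\nabla y(x_{t'})\big)(x'-x)\big|^2\,dt\,dt'.
\end{equation}
Part (i) follows from the convergence of difference quotients in $L^p_\loc$ and from $\iint(t-t')^2=\frac16$.

The bounds \eqref{morrey} follow from Morrey's inequality. As $\omega$ is Lipschitz, there is a vector $\eta$ with $|\eta|\le Cr$ such that the convex hulls of $\{x\}\cup\overline{B_r(x+\eta)}$ and of $\{x'\}\cup\overline{B_r(x'+\eta)}$ lie in $\omega$. In the parallelogram with vertices $x,x',x'+\eta,x+\eta$, the two diagonals and the three sides other than $[x,x']$ then lie in $\omega$. For $L$ large, \eqref{variance} bounds their five defects by $Cr^2\theta_{Lr}(x)^2$. The right-hand side of \eqref{euler} obeys the same bound, and hence so does $D_y(x,x')$.
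\end{proof}

By Lemma~\ref{lem:chords}, the curvature $\kappa\,e\otimes e$ gives the bond $\delta\xi$ the strain $-\delta^2\kappa^2r^2\cos^4\phi/24$. An in-plane strain adds a combination of $1$, $\cos2\phi$ and $\sin2\phi$. The best choice leaves the residual strain $\delta^2\kappa^2\sigma_e/24$, where $m=M_2/M_0$ and
\begin{equation}\label{sigma}
\sigma_e(\xi)=m\big(\cos^2\phi-\tfrac18\big)-r^2\cos^4\phi=(m-r^2)\big(\tfrac38+\tfrac12\cos2\phi\big)-\tfrac18r^2\cos4\phi .
\end{equation}
From the second expression and \eqref{moduli} we obtain
\begin{equation}\label{moments}
\int\mu\,\sigma_e\;\xi\otimes\xi\,d\xi=0,\qquad\int\rho\,\sigma_e^2\,d\xi=576\,\gamma>0,\qquad\int\rho\cos^4\phi\,d\xi=24\,\alpha .
\end{equation}
Here and below, $\mu$ and $\rho$ are evaluated at $|\xi|$ unless another argument is shown. The next result is the reason why a bent sheet does not wrinkle.

\begin{proposition}[Positivity of the residual stress]\label{prop:positive}
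Let $\mu\not\equiv0$ be bounded, nonincreasing and zero on $[1,\infty)$. Define $m$ and $\sigma_e$ with $\rho=r^2\mu$. Then
\[
S(k):=\int\mu\,\sigma_e(\xi)\,(1-\cos k\cdot\xi)\,d\xi\ge0\qquad\text{for all }k\in\R^2 .
\]
\end{proposition}

\begin{proof}
\textit{Step 1: Reduction to discs.} Let $S_1$ be the function $S$ for $\mu=\mathbf 1_{(0,1)}$, in which case $m=\frac23$. Let
\[
U(k)=\int_{B_1}\big(\cos^2\phi-\tfrac18\big)(1-\cos k\cdot\xi)\,d\xi .
\]
Write $\mu(r)=\Lambda((r,1])$ for a.e.\ $r$, with a finite measure $\Lambda\ge0$ on $(0,1]$. The definition of $m$ then reads $\int(m-\frac23R^2)R^4\,d\Lambda(R)=0$. By scaling,
\[
S(k)=\int R^4S_1(Rk)\,d\Lambda(R)+\int\big(m-\tfrac23R^2\big)R^4\,\frac{U(Rk)}{R^2}\,d\Lambda(R).
\]
We will show that
\begin{equation}\label{twoclaims}
S_1\ge0\qquad\text{and}\qquad R\mapsto R^{-2}U(Rk)\ \text{ is nonincreasing on }(0,\infty).
\end{equation}
This suffices. Indeed, in the last integral we may subtract from $R^{-2}U(Rk)$ its value at $R=(3m/2)^{1/2}$, and the integrand becomes nonnegative.

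Put $\varrho=|k|$ and $t=\varrho^2/4$, and let $c\in[-1,1]$ be the cosine of twice the angle between $k$ and $e$. The angular averages of $1-\cos k\cdot\xi$ against $1$, $\cos2\phi$ and $\cos4\phi$ are
\[
1-J_0(\varrho r),\qquad c\,J_2(\varrho r),\qquad-(2c^2-1)J_4(\varrho r),
\]
where $J_l$ are the Bessel functions. With $v=r^2$ we have $1-J_0(\varrho r)=\sum_{j\ge1}a_jv^j$, where $a_j=(-1)^{j-1}t^j/(j!)^2$. The corresponding coefficients of $J_2$ and $-J_4$ are $\frac j{j+1}a_j$ and $\frac{j(j-1)}{(j+1)(j+2)}a_j$.

\smallskip
\textit{Step 2: The first claim.} Termwise integration gives
\[
S_1(k)=-\frac\pi4\sum_{j\ge1}a_j\varphi_j,\qquad\varphi_j=\frac{j-1}{(j+1)(j+2)}\Big(\frac1{j+2}+\frac{2c}3\,\frac j{j+1}+c^2\frac j{j+2}\Big).
\]
By partial fractions, $\varphi_j=\int_0^1v^jF(v)\,dv$ for all $j\ge0$, where
\[
F(v)=-2-\tfrac{10}3c+2c^2+(2+4c-c^2)v-\tfrac43c\log v-(3-6c^2)\,v\log v .
\]
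Thus $S_1(k)=-\frac\pi4\int_0^1F(v)(1-J_0(\varrho\sqrt v))\,dv$. Substitute $v=\sin^2(\vartheta/2)$ with $0<\vartheta<\pi$. Neumann's addition theorem \cite[\S11.2]{Wat44} gives
\[
1-J_0(\varrho\sqrt v)=2\sum_{l\ge1}J_l(\varrho/2)^2\,(1-\cos l\vartheta).
\]
Since $\varphi_0=-\frac14$, we obtain
\[
S_1(k)=\frac\pi2\sum_{l\ge1}b_l\,J_l(\varrho/2)^2,\qquad b_l=\frac14+\int_0^1F(v)\cos l\vartheta\,dv .
\]
It remains to check that $b_l\ge0$. We have $b_1=-2\varphi_1=0$. For $l\ge2$,
\[
b_l=\tfrac14+P_l+\tfrac43c\,L_l+(3-6c^2)\big(\tfrac12L_l-\tfrac14L_{l-1}-\tfrac14L_{l+1}\big),
\]
where $L_l=-\int_0^1\log v\,\cos l\vartheta\,dv$ and
\[
P_l=\frac{1+\frac43c-\frac32c^2}{l^2-1}\quad(l\text{ even}),\qquad P_l=\frac{2+4c-c^2}{2(l^2-4)}\quad(l\text{ odd}).
\]
We have $L_1=\frac12$. For $l\ge2$, integration by parts gives
\[
L_l=\frac14\Big(\frac{H_{l+1}}{l+1}-\frac{H_{l-1}}{l-1}\Big),\qquad H_l=\int_0^1\frac{1-\cos l\vartheta}v\,dv .
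\]
Here $H_0=0$, and the increments $H_{l+1}-H_l=\int_0^\pi(\sin l\vartheta+\sin(l+1)\vartheta)\,d\vartheta$ are $2,2,\frac23,\frac23,\frac25,\frac25,\dots$. This yields
\[
\begin{aligned}
b_2&=\tfrac16+\tfrac8{27}c+\tfrac13c^2,&b_3&=\tfrac9{25}+\tfrac8{45}c+\tfrac2{25}c^2,\\
b_4&=\tfrac{26}{75}-\tfrac{32}{675}c-\tfrac4{25}c^2,\qquad&b_5&=\tfrac{221}{735}-\tfrac8{945}c-\tfrac{22}{735}c^2,\\
b_6&=\tfrac{699}{2450}-\tfrac{424}{11025}c-\tfrac{69}{1225}c^2.
\end{aligned}
\]
The polynomial $b_2$ has negative discriminant. In the other four, the constant term exceeds the sum of the absolute values of the remaining coefficients. So all five are positive on $[-1,1]$.

Since $H_l$ is increasing and $H_l/l$ is nonincreasing, for $l\ge7$ we have
\[
0\le-L_l\le\frac{H_{l-1}}{2(l-1)(l+1)}\le\frac{H_6}{96}<\frac1{15}.
\]
The value $L_6=-\frac{211}{3675}$ also lies in $[-\frac1{15},0]$. Moreover $P_l\ge-\frac1{30}$ for $l\ge7$. Hence $b_l\ge\frac14-\frac1{30}-\frac4{45}-\frac1{10}>0$ for $l\ge7$.

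\smallskip
\textit{Step 3: The second claim.} With Bessel functions evaluated at $\varrho$, we have $U(k)=2\pi\varrho^{-2}N(\varrho)$, where
\[
N=\tfrac3{16}\varrho^2-\big(\tfrac38+\tfrac c2\big)\varrho J_1+c(1-J_0).
\]
We need $\varrho^{-4}N$ to be nonincreasing, that is, $Z:=4N-\varrho N'\ge0$. Since $Z$ is affine in $c$, it suffices to treat $c=\pm1$. With $w=\varrho^{-2}$,
\begin{align}
Z&=\frac12\sum_{j\ge2}(-1)^j\,\frac{(j-1)(3+3j+4cj)}{((j+1)!)^2}\,t^{j+1},\label{Zseries}\\
wZ&=\tfrac38+4cw+\big(\tfrac38+\tfrac c2-4cw\big)J_0-\big(\tfrac32+3c\big)\sqrt w\,J_1 .\label{Zclosed}
\end{align}

Let $\varrho\le\frac92$, so that $t<\frac{17}3$. For $c=1$, the series \eqref{Zseries} alternates and starts with a positive term. Consecutive terms have ratio at most $3t/17<1$ in absolute value, so $Z\ge0$. For $c=-1$, the term $j=3$ vanishes, and from $j=4$ on the series alternates with ratio at most $2t/27<1$. Hence $2Z\ge t^3/36-t^5/4800\ge0$.

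Let $\varrho\ge\frac92$, so that $w<\frac1{20}$. The function $J_0^2+J_1^2$ has derivative $-2J_1^2/\varrho\le0$. As $J_0(4)=-0.3971\ldots$ and $J_1(4)=-0.0660\ldots$, it is less than $\frac16$ on $[4,\infty)$. By \eqref{Zclosed} and the Cauchy--Schwarz inequality, it suffices that
\[
\big(\tfrac78-4w\big)^2+\tfrac{81}4w\le6\big(\tfrac38+4w\big)^2,\qquad\big(\tfrac18-4w\big)^2+\tfrac94w\le6\big(\tfrac38-4w\big)^2 .
\]
The first inequality holds coefficient by coefficient. In the second, the left side is less than $0.13$ and the right side is greater than $0.18$. This proves \eqref{twoclaims}.
\end{proof}

Positivity of $S$ yields a lower semicontinuity property of chord defects under mere $L^2$-convergence.

\begin{proposition}[Lower semicontinuity of weighted chord defects]\label{prop:lsc}
Let $\mu$ be as in Proposition~\ref{prop:positive} and $f=\mu\sigma_e$. Let $y\in W^{2,2}_\loc(\omega;\R^3)$ be isometric, and let $y_\delta\to y$ in $L^2(\omega;\R^3)$. Then $\int f\,d\xi\ge0$, and for every $\zeta\in C_c^\infty(\omega)$,
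\[
\liminf_{\delta\to0}\iint f(\xi)\,\zeta(x)\zeta(x+\delta\xi)\,\frac{D_{y_\delta}(x,x+\delta\xi)}{\delta^4}\,d\xi\,dx\ge-\frac1{12}\iint f(\xi)\,\zeta^2\,(\II\xi\cdot\xi)^2\,d\xi\,dx .
\]
\end{proposition}

\begin{proof}
By the Riemann--Lebesgue lemma, $\int f=\lim_{|k|\to\infty}S(k)\ge0$. For $g\in L^2(\R^2;\R^3)$ with unitary Fourier transform $\hat g$, set
\[
\Scal_\delta(g)=\delta^{-4}\iint f(\xi)\,|\Delta_{\delta\xi}g(x)|^2\,d\xi\,dx=2\int\delta^{-4}S(\delta k)\,|\hat g(k)|^2\,dk .
\]
By Proposition~\ref{prop:positive} and \eqref{moments}, we have $0\le\delta^{-4}S(\delta k)\le C|k|^4$, and $\delta^{-4}S(\delta k)$ converges pointwise. We apply Fatou's lemma to $\zeta y_\delta$, whose Fourier transforms converge pointwise, and dominated convergence to $\zeta y\in W^{2,2}$. This gives
\begin{equation}\label{fatou}
\liminf_{\delta\to0}\big(\Scal_\delta(\zeta y_\delta)-\Scal_\delta(\zeta y)\big)\ge0 .
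\end{equation}
Let primes denote values at $x+\delta\xi$. The identity
\[
|\zeta'g'-\zeta g|^2=\zeta\zeta'|g'-g|^2+\zeta(\zeta-\zeta')|g|^2+\zeta'(\zeta'-\zeta)|g'|^2
\]
and the evenness of $f$ give the localization formula
\[
\Scal_\delta(\zeta g)=\delta^{-4}\iint f\,\zeta\zeta'\,|\Delta_{\delta\xi}g|^2+\int|g|^2\,\zeta\,\mathcal L_\delta\zeta,\qquad\mathcal L_\delta\zeta=2\delta^{-4}\int f\,(\zeta-\zeta')\,d\xi .
\]
The moments of $f$ of orders one, two and three vanish, so $\mathcal L_\delta\zeta$ is uniformly bounded. Hence $\int(|y_\delta|^2-|y|^2)\,\zeta\mathcal L_\delta\zeta\to0$, and \eqref{fatou} becomes
\[
\liminf_{\delta\to0}\delta^{-4}\iint f\,\zeta\zeta'\,(D_{y_\delta}-D_y)\ge0 .
\]
Lemma~\ref{lem:chords}\,(i) with $p=2$ concludes the proof.
\end{proof}

For the upper bound we need to know which in-plane strains a bent sheet can produce. We use the developability theorem \cite{Pak04,MuP05,Hor11} in the following form. Let $y\in W^{2,2}_\iso(\omega)$. Then $y\in C^1(\omega;\R^3)$. Let $\mathcal N\subset\omega$ be the relatively closed set of points near which $\nabla y$ is not constant. Through each point of $\mathcal N$ passes an open segment in $\omega$, with both endpoints on $\partial\omega$, on which $\nabla y$ is constant. These segments, the rulings, pairwise coincide or are disjoint.

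\begin{proposition}[Attainable in-plane strains]\label{prop:corrector}
Let $y\in W^{2,4}_\iso(\omega)$, and let $G\in L^2(\omega;\R^{2\times2}_{\sym})$ vanish a.e.\ on $\{\II=0\}$. Then there are $w_j\in C_c^\infty(\R^2;\R^3)$ with $\sym(\nabla y^T\nabla w_j)\to G$ in $L^2(\omega)$.
\end{proposition}

\begin{proof}
Let $\Sigma\in L^2(\omega;\R^{2\times2}_{\sym})$ be orthogonal to $\nabla y^T\nabla w$ for all $w\in C_c^\infty(\R^2;\R^3)$, and hence for all $w\in W^{1,2}(\omega;\R^3)$. It suffices to show that $\Sigma=0$ a.e.\ on $\{\II\ne0\}$.

\smallskip
\textit{Step 1: The Airy function.} For $w=\nabla y\,g+\zeta n$ with smooth $g$ and $\zeta$, we have $\nabla y^T\nabla w=\nabla g-\zeta\,\II$. Therefore $\Sigma:\II=0$ a.e., and the extension of $\Sigma$ by zero is divergence-free in $\R^2$. It follows that $\Sigma=\cof\nabla^2\psi$ for some $\psi\in W^{2,2}_\loc(\R^2)$, and
\begin{equation}\label{airy}
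\nabla^2\psi\,e^\perp\cdot e^\perp=0\quad\text{a.e.\ where }\II=\kappa\,e\otimes e\ne0 .
\end{equation}
The set $\R^2\setminus\overline\omega$ has finitely many components $O_i$, with disjoint closures, and $\psi$ equals an affine function $A_i$ on each of them. Let $\zeta_i$ be smooth cutoff functions with disjoint supports and $\zeta_i=1$ near $\overline{O_i}$. Then $\psi-\sum\zeta_iA_i\in W^{2,2}_0(\omega)$. So there are smooth $\psi_j$, equal to $A_i$ near $\overline{O_i}$ for every $i$, that converge to $\psi$ in $W^{2,2}(\omega)$ and hence uniformly.

We will show that, up to a null set,
\begin{equation}\label{inclusion}
\{\II\ne0\}\subset\textstyle\bigcup_i\{\psi=A_i\}.
\end{equation}
Since $\nabla^2\psi=0$ a.e.\ on each set $\{\psi=A_i\}$, this will finish the proof.

\smallskip
\textit{Step 2: Coordinates along the rulings.} As $\II=0$ outside $\mathcal N$, it suffices to prove \eqref{inclusion} near each $x_0\in\mathcal N$. Choose coordinates in which $x_0=0$ and the ruling through $x_0$ is vertical. Rulings do not cross, so their direction is continuous on $\mathcal N$. The rulings that meet $\mathcal N$ in a small closed disc around $0$ can thus be written as
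\[
\Psi(s,t)=(s+t\,a(s),\,t),\qquad t^-(s)<t<t^+(s),
\]
where $s$ ranges over a compact set $\Gamma\subset\R$ and $\pm t^\pm\ge R$ for some $R>0$. Because they do not cross, $|a(s)-a(s')|\le|s-s'|/R$. We extend $a$ to a Lipschitz function on $\R$. The parameter set $P$ is relatively open in $\Gamma\times\R$, and $\Psi$ is injective and Lipschitz on $P$. Its Jacobian is $J=1+ta'(s)$, which is nonzero a.e. By the area formula, null sets in $P$ and in $\Psi(P)$ correspond to each other.

The map $F=\nabla y\in W^{1,4}$ is differentiable a.e., and $F(\Psi(s,t))=F(s,0)$ on $P$. Differentiating this identity in $t$, and in $s$ along $\Gamma$, we find for a.e.\ $(s,t)\in P$ that
\[
a(s)\,\partial_1F+\partial_2F=0\quad\text{and}\quad J\,\partial_1F=k(s)\qquad\text{at }\Psi(s,t).
\]
Here $k(s)$ is the derivative of $F(\cdot,0)$ along $\Gamma$. If $k(s)=0$, then $\II=0$ a.e.\ on the ruling. If $k(s)\ne0$, then $\II\ne0$ a.e.\ on the ruling, and $e^\perp$ is parallel to the ruling. The area formula also gives
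\[
\int_\Gamma|k(s)|^2\int_{t^-(s)}^{t^+(s)}\frac{dt}{|J|}\,ds\le\int_\omega|\nabla^2y|^2<\infty .
\]
Since $J$ is affine in $t$, for a.e.\ $s$ with $k(s)\ne0$ the function $|J|$ is bounded away from zero on $[t^-(s),t^+(s)]$.

\smallskip
\textit{Step 3: Conclusion.} Along a subsequence, $\int|\nabla^2(\psi_j-\psi)|^2\circ\Psi\,|J|\,dt\to0$ for a.e.\ $s$. By \eqref{airy} and Step~2, for a.e.\ $s$ with $k(s)\ne0$ we obtain
\[
\partial_t^2(\psi_j\circ\Psi)(s,\cdot)\to0\quad\text{in }L^2(t^-(s),t^+(s)).
\]
The upper endpoint of this ruling lies in some $\overline{O_i}$, and $\psi_j-A_i$ vanishes near that endpoint. Integrating twice shows that $\psi_j\to A_i$ on the ruling. So $\psi=A_i$ there, and \eqref{inclusion} follows.
\end{proof}

\section{Bending of peridynamic plates}\label{sec:plates}

From now on, $\e=\e(\delta)\ge0$ satisfies
\[
\lambda_\delta:=\e/\delta^2\to\lambda\in[0,\infty),\qquad\text{so that}\qquad\tau:=\e/\delta=O(\delta).
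\]
We regard $\Ecal_\delta$ from \eqref{energy} and $\Ical$ from \eqref{limit} as functionals on $L^2(\Omega;\R^3)$.

\begin{theorem}\label{th:main}
Let $\omega\subset\R^2$ be a bounded Lipschitz domain, and assume \textup{(H1)} and \textup{(H2)}.
\begin{itemize}
\item[(i)] As $\delta\to0$, the functionals $\delta^{-4}\Ecal_\delta$ $\Gamma$-converge to $\Ical$ in the strong topology of $L^2(\Omega;\R^3)$, with $\gamma$ and $\alpha$ given by \eqref{moduli}.
\item[(ii)] If $\sup_\delta\delta^{-4}\Ecal_\delta(u_\delta)<\infty$, then a subsequence of $u_\delta-\fint_\Omega u_\delta$ converges in $L^2(\Omega;\R^3)$ to a map $y\in W^{2,4}_\iso(\omega)$ independent of $z$.
\end{itemize}
\end{theorem}

\begin{remark}[Sheets of zero thickness]
For $\e=0$, the recovery sequences constructed below do not depend on $z$. Hence the two-dimensional energies
\[
y\mapsto\frac1{\delta^6}\int_\omega\int_\omega\rho\Big(\frac{|x'-x|}\delta\Big)\,\Phi\Big(\frac{|y(x')-y(x)|}{|x'-x|}-1\Big)\,dx\,dx'
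\]
$\Gamma$-converge in $L^2(\omega;\R^3)$ to $\gamma\int_\omega|\II|^4\,dx$ on $W^{2,4}_\iso(\omega)$, and to $\infty$ elsewhere.
\end{remark}

We parametrize the bond from $(x,z)$ to $(x+\delta\xi,z')$ by $(x,\xi,z,z')\in\omega\times B_1\times I^2$. Its reference length is $\delta\hat\ell$ with $\hat\ell=(|\xi|^2+\tau^2(z'-z)^2)^{1/2}$. Given $u_\delta$, we use three rescaled measures of its strain $s$:
\begin{equation}\label{strains}
\begin{gathered}
E_\delta=\delta^{-2}\hat\ell\,s,\qquad g_\delta=\delta^{-2}\rho(\hat\ell)^{1/2}s=\mu(\hat\ell)^{1/2}E_\delta,\\
d_\delta=\delta^{-4}\big(|u_\delta(x+\delta\xi,z')-u_\delta(x,z)|^2-\delta^2\hat\ell^2\big)=2\hat\ell E_\delta+\delta^2E_\delta^2 .
\end{gathered}
\end{equation}
All of them are set to zero if $x+\delta\xi\notin\omega$. By (H2), $c_0\|g_\delta\|_{L^2}^2\le\delta^{-4}\Ecal_\delta(u_\delta)$. For a function $h$ of the bond we write
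\[
h^0(x,\xi)=\iint h\,dz\,dz',\qquad h^1(x,\xi)=\iint z\,h\,dz\,dz'.
\]
The next proposition contains the compactness statement and identifies what is needed of the limiting strains.

\begin{proposition}[Compactness and limiting strains]\label{prop:limit}
Let $\sup_\delta\delta^{-4}\Ecal_\delta(u_\delta)<\infty$ and $\int_\Omega u_\delta=0$. Along a subsequence, $u_\delta\to y$ in $L^2(\Omega;\R^3)$ with $y\in W^{2,4}_\iso(\omega)$, and there are measurable signs $\varsigma_\delta\colon\omega\to\{\pm1\}$ and functions $p,q$ such that
\[
g_\delta^0\weakly\sqrt\mu\,p,\qquad\varsigma_\delta\,g_\delta^1\weakly\sqrt\mu\,q\qquad\text{in }L^2(\omega\times B_1).
\]
For a.e.\ $x\in\omega$ the following holds.
\begin{itemize}
\item[(a)] $\int_{B_1}\mu\,(p(x,\xi)-c|\xi|)^2\,d\xi\ge\gamma|\II(x)|^4$ for every $c\in\R$.
\item[(b)] If $\lambda>0$, the even part of $q(x,\cdot)$ is $-\frac\lambda{24}\,|\xi|^{-1}\,\II(x)\xi\cdot\xi$.
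\end{itemize}
\end{proposition}

\begin{proof}
By (H1), $E_\delta$ is bounded in $L^2(\omega\times B_r\times I^2)$ for every $r<1$. By \eqref{strains}, $d_\delta$ is therefore \emph{tame} on these sets. By this we mean that it is the sum of a sequence bounded in $L^2$ and a sequence tending to zero in $L^1$. Tame sequences are equi-integrable.

Write $u_\delta=\bar u_\delta+\delta^2W_\delta$ with $\bar u_\delta=\int_Iu_\delta\,dz$, and set
\[
v_\delta=\int_I|W_\delta|^2\,dz,\qquad a_\delta=12\int_IzW_\delta\,dz,\qquad\text{so that}\quad|a_\delta|^2\le12v_\delta .
\]
For $x'=x+\delta\xi\in\omega$, expanding the square in $d_\delta$ gives
\begin{align}
d_\delta^0&=\delta^{-4}D_{\bar u_\delta}(x,x')+v_\delta(x)+v_\delta(x')-\tfrac16\lambda_\delta^2,\label{m0}\\
d_\delta^1&=\int_Iz\,|W_\delta(x,z)|^2\,dz-\tfrac16\,\delta^{-2}\,a_\delta(x)\cdot\Delta_{\delta\xi}\bar u_\delta(x),\label{m1}\\
\iint zz'\,d_\delta\,dz\,dz'&=-\tfrac1{72}\big(a_\delta(x)\cdot a_\delta(x')-\lambda_\delta^2\big).\label{m2}
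\end{align}

\textit{Step 1: Compactness in $L^2$.} The deformed bond has length $\delta\hat\ell+\delta^3E_\delta$. Integrating its square over $|\xi|<\frac12$, and using $|\omega\cap B_{\delta/2}(x)|\ge\delta^2/C$, we find
\begin{equation}\label{poincare}
[\bar u_\delta]_\delta^2+\delta^{-2}\|u_\delta-\bar u_\delta\|_{L^2(\Omega)}^2\le C\big(1+\Ecal_\delta(u_\delta)\big),
\end{equation}
where $[g]_\delta^2=\delta^{-4}\iint_{\omega^2\cap\{|x'-x|<\delta/2\}}|g(x')-g(x)|^2$. Ponce \cite[Theorems 1.1 and 1.2]{Pon04} proved that $\|g-\fint g\|_{L^2(\omega)}\le C[g]_\delta$ for small $\delta$, and that sequences with mean zero and bounded $[\,\cdot\,]_\delta$ are precompact in $L^2(\omega)$. So a subsequence of $u_\delta$ converges in $L^2(\Omega)$ to some $y=y(x)$.

\smallskip
\textit{Step 2: Second differences.} Apply $\square$ to \eqref{m0} on the parallelogram with sides $\delta\xi$ and $\delta\eta$, where $x\in K$ and $\xi,\eta\in B_{1/4}$. By \eqref{euler},
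\[
\delta^{-4}|\Delta_{\delta\xi}\Delta_{\delta\eta}\bar u_\delta(x)|^2+\sum_{i=1}^4v_\delta(x_i)=\square d_\delta^0+\tfrac13\lambda_\delta^2 .
\]
Each of the six terms in $\square d_\delta^0$ is tame on $K\times B_{1/4}^2$, by a measure-preserving linear change of variables. All terms on the left are nonnegative. Hence $\delta^{-2}\Delta_{\delta\xi}\Delta_{\delta\eta}\bar u_\delta$ is bounded in $L^2(K\times B_{1/4}^2)$, and $v_\delta$ and $|a_\delta|^2$ are equi-integrable on $K$.

Let $\chi_1\in C_c^\infty(B_{1/8})$ have integral one, let $\chi=\chi_1*\chi_1$, and put $A_\delta g=\int\chi(\xi)\,g(\cdot+\delta\xi)\,d\xi$. Then
\begin{align*}
\nabla^2A_\delta\bar u_\delta&=\delta^{-2}\iint\Delta_{\delta\xi}\Delta_{\delta\eta}\bar u_\delta\otimes\nabla\chi_1(\xi)\otimes\nabla\chi_1(\eta)\,d\xi\,d\eta,\\
(1-A_\delta)^2\bar u_\delta&=\iint\chi(\xi)\chi(\eta)\,\Delta_{\delta\xi}\Delta_{\delta\eta}\bar u_\delta\,d\xi\,d\eta .
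\end{align*}
Since $1=(2-A_\delta)A_\delta+(1-A_\delta)^2$, the sequence $\bar u_\delta$ is the sum of a sequence bounded in $W^{2,2}_\loc$ and a sequence that is $O(\delta^2)$ in $L^2_\loc$. Therefore $y\in W^{2,2}_\loc$, and in $L^2(K\times B_1)$,
\begin{equation}\label{differences}
\delta^{-1}\Delta_{\delta\xi}\bar u_\delta\to\nabla y\,\xi,\qquad\delta^{-2}(\Delta_{\delta\xi}+\Delta_{-\delta\xi})\bar u_\delta\weakly\nabla^2y(\xi,\xi).
\end{equation}
Multiplying \eqref{m0} by $\delta^2$ and passing to the limit gives $|\nabla y\,\xi|=|\xi|$. So $y$ is isometric.

\smallskip
\textit{Step 3: The transverse fibers.} If $\lambda=0$, we put $\varsigma_\delta=1$. If $\lambda>0$, we put $\beta_\delta=a_\delta\cdot n$ and let $\varsigma_\delta$ be the sign of $\beta_\delta$, with $\varsigma_\delta=1$ where $\beta_\delta=0$. For $\lambda>0$ we claim that
\begin{equation}\label{director}
\varsigma_\delta a_\delta\to\lambda n\quad\text{in }L^2_\loc(\omega).
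\end{equation}
Take the $\xi$-odd part of \eqref{m1} and multiply it by $\delta$. By \eqref{differences}, $a_\delta\cdot\nabla y\,\xi\to0$ in $L^1(K\times B_{1/2})$. Since $|a_\delta|^2$ is equi-integrable, $a_\delta-\beta_\delta n\to0$ in $L^2_\loc$. It remains to show that $\beta_\delta^2\to\lambda^2$ in measure on $K$.

The function $N_\delta(\xi)=\|E_\delta(\cdot,\xi,\cdot,\cdot)\|_{L^2(\omega\times I^2)}$ is bounded in $L^2(B_{1/2})$. By \eqref{strains} and \eqref{m2},
\begin{equation}\label{gram}
\int_K\big|a_\delta(x)\cdot a_\delta(x+\delta\xi)-\lambda_\delta^2\big|\,dx\le C\big((|\xi|+\tau)N_\delta(\xi)+\delta^2N_\delta(\xi)^2\big).
\end{equation}
Fubini's theorem and the Cauchy--Schwarz inequality give
\[
\int_{\sqrt\delta}^{1/2}\Big(\fint_{B_t}|\xi|N_\delta\,d\xi\Big)\frac{dt}t\le C\int_{B_{1/2}}\frac{|\xi|N_\delta}{\max\{|\xi|^2,\delta\}}\,d\xi\le C|\log\delta|^{1/2}.
\]
So there are radii $t_\delta\in[\sqrt\delta,\frac12]$ with $\fint_{B_{t_\delta}}|\xi|N_\delta\to0$. The remaining terms in \eqref{gram} have mean $O(\sqrt\delta)$ over $B_{t_\delta}$. Moreover $n(x)\cdot n(x+\delta t_\delta\xi)\to1$ in measure. Using equi-integrability once more, we conclude that
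\[
\beta_\delta(x)\,\beta_\delta(x+\delta t_\delta\xi)\to\lambda^2\quad\text{in }L^1(K\times B_1)\text{ for every }K .
\]
Now let $x'=x+\delta t_\delta\xi'$ and $x''=x+\delta t_\delta\xi''$. The three products $\beta_\delta(x)\beta_\delta(x')$, $\beta_\delta(x)\beta_\delta(x'')$ and $\beta_\delta(x')\beta_\delta(x'')$ all tend to $\lambda^2>0$ in measure with respect to $(x,\xi',\xi'')\in K\times B_{1/2}^2$. The product of the first two divided by the third is $\beta_\delta(x)^2$. This proves \eqref{director}.

Put $\tilde v_\delta=v_\delta-\lambda_\delta^2/12$. Since $12v_\delta\ge|a_\delta|^2\ge0$, for every $\lambda\ge0$ we obtain
\begin{equation}\label{negative}
\min\{\tilde v_\delta,0\}\to0\quad\text{in }L^1_\loc(\omega).
\end{equation}

\textit{Step 4: Weak limits and proof of \textup{(b)}.} Along a further subsequence, $E_\delta^0\weakly p$ and $\varsigma_\delta E_\delta^1\weakly q$ in $L^2(\omega\times B_r)$ for every $r<1$. On compact subsets of $\{0<|\xi|<1\}$ we have $\mu(\hat\ell)\to\mu(|\xi|)$ boundedly a.e. Since $g_\delta$ is bounded in $L^2$, this gives the asserted weak limits of $g_\delta^0$ and $\varsigma_\delta g_\delta^1$. By \eqref{strains},
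\begin{equation}\label{dlimits}
d_\delta^0\weakly2|\xi|\,p,\qquad\varsigma_\delta d_\delta^1\weakly2|\xi|\,q\qquad\text{in }L^1(\omega\times B_r).
\end{equation}
Let $\lambda>0$. By Step~2 we may assume that $\varsigma_\delta\int z|W_\delta|^2\,dz$ converges weakly in $L^1_\loc$ to some $c_1=c_1(x)$. Take the $\xi$-even part of \eqref{m1} and multiply it by $\varsigma_\delta$. By \eqref{differences}, \eqref{director} and \eqref{dlimits},
\[
|\xi|\,\big(q(x,\xi)+q(x,-\xi)\big)=c_1(x)-\tfrac\lambda{12}\,\II(x)\xi\cdot\xi .
\]
For a.e.\ $x$ the function $q(x,\cdot)$ is square integrable near $\xi=0$, while $1/|\xi|$ is not. Hence $c_1=0$, and (b) follows.

\smallskip
\textit{Step 5: Proof of \textup{(a)}.} For $j\ge2$ let $\mu_j=\min\{\mu,j\}\mathbf 1_{(0,1-1/j)}$. Let $\gamma_j$ and $\sigma_{e,j}$ be the corresponding quantities from \eqref{moduli} and \eqref{sigma}, and put $f=\mu_j\sigma_{e,j}$. Fix $\zeta\in C_c^\infty(\omega)$, and integrate \eqref{m0} against $f(\xi)\zeta(x)\zeta(x+\delta\xi)$. As $\tilde v_\delta$ is bounded in $L^1_\loc$, the last three terms of \eqref{m0} contribute
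\[
2\Big(\int f\,d\xi\Big)\int\zeta^2\,\tilde v_\delta\,dx+o(1).
\]
This has nonnegative lower limit, by \eqref{negative} and $\int f\ge0$. Proposition~\ref{prop:lsc} applies to the first term of \eqref{m0}. With \eqref{dlimits}, and since $\zeta$ is arbitrary, we get
\[
\int f\,\big(2|\xi|\,p+\tfrac1{12}(\II\xi\cdot\xi)^2\big)\,d\xi\ge0\quad\text{for a.e.\ }x .
\]
Using a countable dense set of directions and continuity in $e$, we can choose the exceptional set independent of $e$ and $j$.

At a given point $x$, choose $e$ with $\II=\kappa\,e\otimes e$. By \eqref{sigma} and \eqref{moments}, $\int f\,(\II\xi\cdot\xi)^2=-576\gamma_j\kappa^2$ and $\int f\,|\xi|^2=0$. Therefore, for every $c\in\R$,
\[
24\gamma_j\kappa^2\le\int\mu_j\,\sigma_{e,j}\,|\xi|\,(p-c|\xi|)\,d\xi\le(576\gamma_j)^{1/2}\Big(\int\mu\,(p-c|\xi|)^2\,d\xi\Big)^{1/2}.
\]
Since $\gamma_j\to\gamma$, this proves (a). Taking $c=0$ and integrating over $\omega$ shows that $|\nabla^2y|=|\II|\in L^4(\omega)$. Thus $y\in W^{2,4}_\iso(\omega)$.
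\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textit{Step 1: Compactness.} Part (ii) is contained in Proposition~\ref{prop:limit}.

\smallskip
\textit{Step 2: Lower bound.} Let $u_\delta\to u$ in $L^2(\Omega;\R^3)$. We may assume that $\delta^{-4}\Ecal_\delta(u_\delta)$ has a finite limit, that $\int u_\delta=0$, and that the conclusions of Proposition~\ref{prop:limit} hold with $y=u$. Let $\tilde g_\delta=g_\delta\mathbf 1_{\{|s|\le\delta\}}$. Since $s=\delta^2E_\delta/\hat\ell$, the measure of $\{|s|>\delta\}$ tends to zero on compact subsets of $\{0<|\xi|<1\}$. So $\tilde g_\delta^0$ and $\varsigma_\delta\tilde g_\delta^1$ have the same weak limits as $g_\delta^0$ and $\varsigma_\delta g_\delta^1$.

The functions $1$, $\sqrt{12}\,z$ and $\sqrt{12}\,z'$ are orthonormal in $L^2(I^2)$. Exchanging the two ends of a bond shows that the moments of $\tilde g_\delta$ against $z$ and against $z'$ have the same $L^2$-norm. By (H2) and Bessel's inequality,
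\[
\delta^{-4}\Ecal_\delta(u_\delta)\ge(1-o(1))\,\|\tilde g_\delta\|^2\ge(1-o(1))\big(\|\tilde g_\delta^0\|^2+24\,\|\varsigma_\delta\tilde g_\delta^1\|^2\big).
\]
The lower limit is thus at least $\iint\mu\,(p^2+24q^2)$. By (a), the first term is at least $\gamma\int|\II|^4$. By (b) and \eqref{moments}, the second is at least
\[
\frac{\lambda^2}{24}\int_\omega\kappa^2\int\rho\cos^4\phi\,d\xi\,dx=\alpha\lambda^2\int_\omega|\II|^2\,dx .
\]

\textit{Step 3: Upper bound.} Let $y\in W^{2,4}_\iso(\omega)$, extended as in Lemma~\ref{lem:chords}\,(ii), so that $n=\partial_1y\times\partial_2y\in W^{1,4}(\R^2;\R^3)$. Let $n_\delta$ be a mollification of $n$ at scale $\delta^2$. Then $n_\delta\to n$ in $W^{1,4}$, and
\begin{equation}\label{mollify}
\|n_\delta-n\|_{L^4}\le C\delta^2,\qquad\|n_\delta-n\|_{L^\infty}\le C\delta,\qquad\|\nabla n_\delta\|_{L^\infty}\le C\delta^{-1}.
\end{equation}
Fix $w\in C_c^\infty(\R^2;\R^3)$ and define
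\[
u_\delta(x,z)=y(x)+\delta^2w(x)+\e z\,n_\delta(x).
\]
Clearly $u_\delta\to y$ in $L^2(\Omega)$. Write $\Delta=\Delta_{\delta\xi}$ and $r_\delta=\delta|\xi|$. The deformed bond is $V+R$, where
\[
V=\Delta y+\e(z'-z)\,n,\qquad R=\delta^2\Delta w+\e z'\Delta n_\delta+\e(z'-z)(n_\delta-n).
\]
For $x,x+\delta\xi\in\omega$ we therefore have
\begin{equation}\label{expand}
\delta^4d_\delta=D_y+2\e(z'-z)\,n\cdot\Delta y+2V\cdot R+|R|^2 .
\end{equation}

We first estimate the terms uniformly in $(\xi,z,z')$. We have $\ell\ge r_\delta$, $\ell\ge\e|z'-z|$ and $|V|\le C\ell$. By \eqref{mollify}, the quotient $|R|/\ell$ is $O(\delta^2)$ in $L^4(\omega)$ and $O(\delta)$ in $L^\infty(\omega)$. Let $\theta=\theta_{Lr_\delta}$. Lemma~\ref{lem:chords}\,(ii) and $|n\cdot\Delta y|\le r_\delta\theta$ give
\[
\frac{|D_y|}{\ell^2}\le C\theta^2,\qquad\frac{\e|z'-z|\,|n\cdot\Delta y|}{\ell^2}\le\min\Big\{\theta,\ \frac{\e\,\theta}{r_\delta}\Big\}.
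\]
Since $2s+s^2=\delta^4d_\delta/\ell^2$ and $s\ge-1$, we conclude from \eqref{morrey} that
\begin{equation}\label{uniform}
\|s\|_{L^\infty(\omega)}\to0,\qquad\|s\|_{L^2(\omega)}\le C\delta^2,\qquad\text{uniformly in }(\xi,z,z').
\end{equation}

Now fix $\xi\ne0$ and $z,z'$. By Lemma~\ref{lem:chords}\,(i), $\delta^{-4}D_y\to-\frac1{12}(\II\xi\cdot\xi)^2$ in $L^2_\loc(\omega)$. By Lemma~\ref{lem:chords}\,(ii), the squares $|\delta^{-4}D_y|^2$ are bounded by $C\fint_{B_{L\delta|\xi|}(x)}|\nabla^2y|^4$, which is equi-integrable. So the convergence holds in $L^2(\omega)$, if we set $D_y=0$ for $x+\delta\xi\notin\omega$. Moreover, in $L^4(\omega)$,
\[
\delta^{-2}n\cdot\Delta y\to\tfrac12\II\xi\cdot\xi,\qquad\delta^{-1}V\to\nabla y\,\xi,\qquad\delta^{-3}R\to\nabla w\,\xi-\lambda z'\,\nabla y\,\II\xi .
\]
We insert this into \eqref{expand} and put $G_w=\sym(\nabla y^T\nabla w)$. With \eqref{uniform} we obtain, in $L^2(\omega)$,
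\[
\delta^{-2}s\to s_w:=\frac1{|\xi|^2}\Big(G_w\xi\cdot\xi-\frac1{24}(\II\xi\cdot\xi)^2-\frac\lambda2(z+z')\,\II\xi\cdot\xi\Big).
\]
For $t\ge0$ we have $\int\rho\big((|\xi|^2+t^2)^{1/2}\big)\,d\xi=2\pi\int_t^\infty\rho(r)r\,dr\le2\pi M_0$, and the integrand tends to $\rho(|\xi|)$ a.e.\ as $t\to0$. By Fatou's and Scheff\'e's lemmas,
\begin{equation}\label{weights}
\rho(\hat\ell)^{1/2}\to\rho(|\xi|)^{1/2}\quad\text{in }L^2(B_1),\text{ uniformly in }z,z'.
\end{equation}
Together with \eqref{uniform} and dominated convergence, this shows that $g_\delta\to\sqrt\rho\,s_w$ strongly in $L^2(\omega\times B_1\times I^2)$. By (H2) and \eqref{uniform}, $\delta^{-4}\Ecal_\delta(u_\delta)\to\|\sqrt\rho\,s_w\|^2$.

Finally, Proposition~\ref{prop:corrector} lets us choose $w$ so that $G_w$ is arbitrarily close in $L^2$ to $\frac m{24}\big(\II^2-\frac18|\II|^2\,\mathrm{Id}\big)$. Then $\sqrt\rho\,s_w$ is arbitrarily close in $L^2$ to $\sqrt\rho\,s_*$, where
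\begin{equation}\label{optimal}
s_*=\frac{\kappa^2}{24}\,\sigma_e-\frac\lambda2\,(z+z')\,\kappa\cos^2\phi .
\end{equation}
Since $z+z'$ has mean zero and mean square $\frac16$, \eqref{moments} gives $\|\sqrt\rho\,s_*\|^2=\Ical(y)$. A diagonal argument yields the recovery sequence.
\end{proof}

Loads of order $\delta^4$ can now be included.

\begin{corollary}\label{cor:min}
Let $h\in L^2(\Omega;\R^3)$ satisfy $\int_\Omega h=0$, and set $\mathcal J_\delta(u)=\delta^{-4}\Ecal_\delta(u)-\int_\Omega h\cdot u$. Suppose that $\int_\Omega u_\delta=0$ and $\mathcal J_\delta(u_\delta)-\inf\mathcal J_\delta\to0$. Then a subsequence of $u_\delta$ converges in $L^2(\Omega;\R^3)$ to a minimizer of
\[
y\mapsto\int_\omega\gamma|\II|^4+\alpha\lambda^2|\II|^2-\Big(\int_Ih\,dz\Big)\cdot y\,dx\qquad\text{on }W^{2,4}_\iso(\omega),
\]
and $\inf\mathcal J_\delta$ converges to the minimum.
\end{corollary}

\begin{proof}
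The estimate \eqref{poincare} holds for every $u$. With Ponce's inequality it gives $|\int h\cdot u|\le C(1+\Ecal_\delta(u))^{1/2}$. The undeformed state shows that $\inf\mathcal J_\delta\le C$. So the infima are bounded, and $\delta^{-4}\Ecal_\delta(u_\delta)$ is bounded. The claim follows from Theorem~\ref{th:main}, because the load is a continuous perturbation that is invariant under translations of $u$.
\end{proof}

In a bond-based material, the ratio of bulk to shear modulus is fixed. The linear peridynamic solid of \cite{SEWXA07} removes this restriction by adding a term in the mean bond strain. Let $\Phi(s)=s^2$ and $\nu>-1$, and define
\[
\Theta(X)=\frac1{2\pi M_0\delta^2}\int_\Omega\rho\Big(\frac\ell\delta\Big)s\,dX',\qquad\Ecal_\delta^\nu(u)=\Ecal_\delta(u)+2\pi M_0\,\nu\int_\Omega\Theta^2\,dX
\]
if $\Ecal_\delta(u)<\infty$. Otherwise set $\Ecal_\delta^\nu(u)=\infty$.

\begin{theorem}\label{th:state}
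Assume \textup{(H1)} and $\nu>-1$. Then Theorem~\ref{th:main} and Corollary~\ref{cor:min} hold for $\Ecal_\delta^\nu$, with the same $\gamma$ and with $\alpha$ replaced by $(1+\frac\nu3)\alpha$.
\end{theorem}

\begin{proof}
\textit{Step 1: Compactness.} Since $\int\rho(\hat\ell)\,d\xi\le2\pi M_0$, the Cauchy--Schwarz inequality gives $2\pi M_0\int\Theta^2\le\Ecal_\delta$. Hence $\Ecal_\delta^\nu\ge\min\{1,1+\nu\}\,\Ecal_\delta$. So Proposition~\ref{prop:limit} and the coercivity estimate in the proof of Corollary~\ref{cor:min} apply.

\smallskip
\textit{Step 2: Lower bound.} Let $\Pi$ be the orthogonal projection of $L^2(B_1)$ onto the multiples of $\sqrt\rho=|\xi|\sqrt\mu$, acting in the variable $\xi$. The quadratic form $\Qcal(g)=\|g\|^2+\nu\|\Pi g\|^2$ is positive definite, and $\Qcal(g)\ge\|(1-\Pi)g\|^2$. By \eqref{weights}, along sequences of bounded rescaled energy,
\begin{equation}\label{stateform}
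\delta^{-4}\Ecal_\delta^\nu(u_\delta)=\|g_\delta\|^2+\nu\,\Big\|\Pi\int_Ig_\delta\,dz'\Big\|^2+o(1).
\end{equation}
We apply Bessel's inequality first in $z'$ and then in $z$, and we exchange the ends of the bonds as before. This gives
\[
\delta^{-4}\Ecal_\delta^\nu(u_\delta)\ge\Qcal(g_\delta^0)+12\,\Qcal(\varsigma_\delta g_\delta^1)+12\,\|\varsigma_\delta g_\delta^1\|^2-o(1).
\]
Each term is weakly lower semicontinuous. By Proposition~\ref{prop:limit}\,(a),
\[
\Qcal(\sqrt\mu\,p)\ge\|(1-\Pi)\sqrt\mu\,p\|^2\ge\gamma\int_\omega|\II|^4 .
\]
If $\lambda=0$, this is all we need. Let $\lambda>0$. Even and odd functions of $\xi$ are $\Qcal$-orthogonal, so we may replace $q$ by its even part. By (b), the last two terms then contribute at least
\[
\Big(\alpha+12\,\nu\cdot\frac{2\pi M_0}{48^2}\Big)\lambda^2\int_\omega|\II|^2=\Big(1+\frac\nu3\Big)\alpha\lambda^2\int_\omega|\II|^2 .
\]

\textit{Step 3: Upper bound.} For the sequences built in the proof of Theorem~\ref{th:main}, $g_\delta$ converges strongly. By \eqref{stateform}, it suffices to evaluate the additional term at $\sqrt\rho\,s_*$. Since $\int\rho\,\sigma_e=0$, \eqref{optimal} gives $\Pi\int_I\sqrt\rho\,s_*\,dz'=-\frac14\lambda z\kappa\sqrt\rho$. Its squared norm is $\frac13\alpha\lambda^2\int_\omega|\II|^2$, as required.
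\end{proof}

\begin{remark}
a) Some condition on the kernel is necessary. Suppose that $\lambda>0$ and that $\rho$ is bounded and vanishes near $0$. Let $y$ be a cylinder with curvature $\kappa\ne0$. For a constant matrix $G$, the corrector $w=\nabla y\,Gx$ has $G_w=G$. With the optimal $G$, the deformations $y+\delta^2w+\beta\e zn$ have the limiting strain
\[
\frac{\kappa^2}{24}\,\sigma_e-\frac{\beta\lambda}2(z+z')\,\kappa\cos^2\phi+\frac{(\beta^2-1)\lambda^2(z'-z)^2}{2|\xi|^2}.
\]
At $\beta=1$, the corresponding energy density has the $\beta$-derivative $\lambda^2\kappa^2\big(2\alpha+\frac1{72}\int\mu\sigma_e\big)$. This is positive, because $\int\mu\sigma_e=\frac{3\pi}4(M_2M_{-2}/M_0-M_0)\ge0$ by the Cauchy--Schwarz inequality. So a plate without short bonds lowers its energy by becoming thinner, and its $\Gamma$-limit cannot be \eqref{limit}.

b) Monotonicity of $\mu$ enters the lower bound in two ways. It gives Proposition~\ref{prop:positive}, and it provides the short bonds used in Steps~3 and~4 of the proof of Proposition~\ref{prop:limit}. We do not know whether, for $\lambda=0$, there is a radial kernel for which wrinkling at the scale of the horizon lowers the constant $\gamma$.

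c) The edges of the plate are free throughout this paper. Clamping both ends of a ruling obstructs the contraction along the ruling that is used in \eqref{optimal}. We have not determined the limit in that case.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AnT26} N.~Ansini and A.~Tribuzio. Multiscale analysis and homogenization of nonlocal thin films. Preprint, arXiv:2605.05988, 2026.

\bibitem{BPS26} A.~Braides, A.~Pinamonti, and M.~Solci. Dimension reduction of fractional Sobolev seminorms on thin domains. Preprint, arXiv:2603.13968, 2026.

\bibitem{CFKS87} H.~L. Cycon, R.~G. Froese, W.~Kirsch, and B.~Simon. \emph{Schr\"odinger Operators}. Springer, Berlin, 1987.

\bibitem{EMS26} D.~Engl, A.~Molchanova, and H.~Sch\"onberger. Derivation of variational membrane models in the context of anisotropic nonlocal hyperelasticity. Preprint, arXiv:2602.17278, 2026.

\bibitem{FJM02} G.~Friesecke, R.~D. James, and S.~M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \emph{Comm. Pure Appl. Math.}, 55:1461--1506, 2002.

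\bibitem{FJM06} G.~Friesecke, R.~D. James, and S.~M\"uller. A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence. \emph{Arch. Ration. Mech. Anal.}, 180:183--236, 2006.

\bibitem{Gas75} G.~Gasper. Positive integrals of Bessel functions. \emph{SIAM J. Math. Anal.}, 6:868--881, 1975.

\bibitem{HaM26} D.~Harutyunyan and H.~Mikayelyan. On nonlocal geometric rigidity estimates in bounded uniform domains. Preprint, arXiv:2611.08888, 2026.

\bibitem{Hor11} P.~Hornung. Fine level set structure of flat isometric immersions. \emph{Arch. Ration. Mech. Anal.}, 199:943--1014, 2011.

\bibitem{LeR95} H.~Le~Dret and A.~Raoult. The nonlinear membrane model as variational limit of nonlinear three-dimensional elasticity. \emph{J. Math. Pures Appl.}, 74:549--578, 1995.

\bibitem{MuP05} S.~M\"uller and M.~R. Pakzad. Regularity properties of isometric immersions. \emph{Math. Z.}, 251:313--331, 2005.

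\bibitem{OGF14} J.~O'Grady and J.~Foster. Peridynamic plates and flat shells: a non-ordinary, state-based model. \emph{Internat. J. Solids Structures}, 51:4572--4579, 2014.

\bibitem{Pak04} M.~R. Pakzad. On the Sobolev space of isometric immersions. \emph{J. Differential Geom.}, 66:47--69, 2004.

\bibitem{Pon04} A.~C. Ponce. An estimate in the spirit of Poincar\'e's inequality. \emph{J. Eur. Math. Soc.}, 6:1--15, 2004.

\bibitem{Sch06} B.~Schmidt. A derivation of continuum nonlinear plate theory from atomistic models. \emph{Multiscale Model. Simul.}, 5:664--694, 2006.

\bibitem{Sch07} B.~Schmidt. Plate theory for stressed heterogeneous multilayers of finite bending energy. \emph{J. Math. Pures Appl.}, 88:107--122, 2007.

\bibitem{Sco26} J.~M. Scott. Nonlocal geometric rigidity inequalities and the justification of linearized peridynamics. Preprint, arXiv:2610.28268, 2026.

\bibitem{Sil00} S.~A. Silling. Reformulation of elasticity theory for discontinuities and long-range forces. \emph{J. Mech. Phys. Solids}, 48:175--209, 2000.

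\bibitem{SiA05} S.~A. Silling and E.~Askari. A meshfree method based on the peridynamic model of solid mechanics. \emph{Comput. \& Structures}, 83:1526--1535, 2005.

\bibitem{SiB05} S.~A. Silling and F.~Bobaru. Peridynamic modeling of membranes and fibers. \emph{Internat. J. Non-Linear Mech.}, 40:395--409, 2005.

\bibitem{SEWXA07} S.~A. Silling, M.~Epton, O.~Weckner, J.~Xu, and E.~Askari. Peridynamic states and constitutive modeling. \emph{J. Elasticity}, 88:151--184, 2007.

\bibitem{TaS15} M.~Taylor and D.~J. Steigmann. A two-dimensional peridynamic model for thin plates. \emph{Math. Mech. Solids}, 20:998--1010, 2015.

\bibitem{vNS41} J.~von Neumann and I.~J. Schoenberg. Fourier integrals and metric geometry. \emph{Trans. Amer. Math. Soc.}, 50:226--251, 1941.

\bibitem{Wat44} G.~N. Watson. \emph{A Treatise on the Theory of Bessel Functions}. Cambridge University Press, second edition, 1944.

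\end{thebibliography}

\end{document}
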